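\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\heis}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Injectivity of the X-ray Transform on Contact Manifolds\\ with Non-trapping Reeb Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the geodesic X-ray transform is injective on every compact domain of a real-analytic contact sub-Riemannian 3-manifold in which the Reeb flow is non-trapping. No assumption is made on symmetry, convexity, conjugate points or trapped geodesics. The result is local: the geodesics which spiral in an arbitrarily thin tube around one escaping Reeb orbit determine the function near that orbit. The same holds for contact metric manifolds of every dimension and, with the Reeb flow replaced by a drift flow on the characteristic cone, for rank-two distributions of every step. For smooth metrics on rank-two distributions we obtain injectivity on a residual set. The main step is to show that geodesics of suitably chosen large charge cannot cancel a singularity transverse to the drift, however many turns they make.
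\end{abstract}

\section{Introduction}
Let $(M,\D,g)$ be a sub-Riemannian manifold, that is, a manifold with a subbundle $\D\subset TM$ and a metric $g$ on $\D$. The X-ray transform of a function $f$ on $M$ is the collection of its integrals
\begin{align*}
If(\gamma):=\int_\gamma f\,ds
\end{align*}
over normal geodesics $\gamma$. The basic question is whether these integrals determine $f$.

Flynn \cite{flynn} answered this question for the Heisenberg group $\heis$, which he proposed as the starting point for the integral geometry of contact manifolds, and later for all H-type groups \cite{flynnH}. Both proofs diagonalize $I$ with the group Fourier transform, and this is impossible once the metric is not invariant. In this paper we treat inhomogeneous manifolds.

The difficulty, already singled out in \cite{flynn}, is conjugate points. A geodesic of charge $\lambda$ in $\heis$ is a helix of radius $1/|\lambda|$, and it acquires conjugate points at every turn. In Riemannian geometry, singularities of $f$ at conjugate points can cancel in the data \cite{SUfold,MSU}. The usual injectivity theorems avoid this either by asking that every covector be conormal to a curve without conjugate points \cite{SU,FSU}, or by using short geodesics tangent to a convex foliation \cite{UV,MST}. (For surfaces, see also the recent paper \cite{stefanov}.)

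We go in the opposite direction and use only very long geodesics, which make arbitrarily many turns. On a contact 3-manifold, geodesics of large charge spiral around Reeb orbits, as shown by Colin de Verdi\`ere, Hillairet and Tr\'elat \cite{CHT} using a normal form of Melrose \cite{melrose}. Their frequency of rotation depends on the charge. If we vary the initial momentum in a direction $\xi$ which does not annihilate the Reeb field, then the resulting phase shift grows linearly and eventually dominates the Jacobi field. We show that for a suitable sequence of charges this particular Jacobi field never vanishes again (Proposition \ref{twist}). Hence nothing can cancel a singularity of $f$ at $\xi$.

We then turn recovery of singularities into uniqueness by the microlocal Holmgren theorem, as Boman and Quinto did for Radon transforms \cite{BQ}. For short arcs we use the analytic regularity theorem of Mazzucchelli, Salo and Tzou \cite{MST}. Its hypothesis fails for every geodesic at the covectors annihilating $\D$, and we remove these by an argument of Bony \cite{bony}. To our knowledge, the closest earlier result is in \cite{flynnH}: on the Heisenberg groups, a band of charges determines a function of compact support in the central variable, by analytic continuation of its Fourier transform.

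\section{Main Results}
Normal geodesics are the projections, under $\pi:T^*M\to M$, of the trajectories of the Hamiltonian $H(p)=\frac12|p_{|\D}|^2$ on which $H>0$. The transform $I$ is defined on geodesic arcs and extends to distributions (Section \ref{xray}). We say that $(M,\D,g)$ is \emph{analytic} if $M$, $\D$ and $g$ are real-analytic. The unknown $f$ is never assumed to be analytic.

A \emph{contact metric manifold} is one for which $\D=\ker\alpha$ and $d\alpha(X,Y)=g(JX,Y)$ on $\D$, with $J^2=-\mathrm{Id}$. Every co-oriented contact sub-Riemannian 3-manifold is of this form, for exactly one positive $\alpha$. So is every strictly pseudoconvex CR manifold with a Levi metric. Let $T$ be the Reeb field of $\alpha$. The \emph{charge} of a unit-speed geodesic with momentum $p$ is $\lambda=p(T)$. It is in general not conserved.

\begin{theorem}\label{thmContact}
Let $M$ be an analytic contact metric manifold, for instance any analytic co-oriented contact sub-Riemannian 3-manifold. Let $N\subset M$ be compact, and suppose that the Reeb orbit of each point of $N$ leaves $N$ in both time directions. If $f$ is a distribution supported in $N$, and $If=0$ on the geodesic arcs with both endpoints outside $N$, then $f=0$.

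For any $\Lambda>0$ it suffices to use arcs along which $\lambda>\Lambda$. If $f\in L^1$, it suffices that the orbit of almost every point of $N$ leave $N$ in both directions.
\end{theorem}

When $N$ is a domain with smooth boundary, these data are determined by the usual integrals over geodesics of $N$ joining boundary points (Remark \ref{boundary}). The hypothesis holds, for example, whenever $Tu>0$ on $N$ for some smooth function $u$. The boundary need not be convex, and $N$ may contain closed geodesics.

Theorem \ref{thmContact} follows from a local statement which is not restricted to contact manifolds. Let $\D^\perp\subset T^*M$ be the annihilator of $\D$. For $p\in\D_x^\perp$ define the skew map $J_p:\D_x\to\D_x$ by $g(J_pX,Y)=p([X,Y])$.

\begin{definition}\label{drift}
Let $\Sigma$ be the largest open subset of $\D^\perp$ on which $J_p^2=-\omega(p)^2\,\mathrm{Id}$ with $\omega(p)>0$. It is a symplectic submanifold of $T^*M$. The \emph{drift field} $Z$ is the Hamiltonian vector field of $\omega$ on $\Sigma$. Its integral curves are \emph{drift trajectories}, and their projections to $M$ are \emph{drift curves}.
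\end{definition}

On a contact metric manifold, $\Sigma=\D^\perp\setminus0$ and the drift curves are the Reeb orbits. If $\D$ has rank two and \emph{any step}, then $\Sigma=\{p\in\D^\perp:p([X_1,X_2])\neq0\}$ for every metric, where $X_1,X_2$ is a local frame. The definition also covers the curved analogues of H-type groups, where again $\Sigma=\D^\perp\setminus0$.

\begin{theorem}[Support Theorem]\label{thmTube}
Let $(M,\D,g)$ be analytic and let $c:[a,b]\to\Sigma$ be a drift trajectory. Let $\U\subset T^*M$ be any open set containing $c([a,b])$, and let $V_-,V_+\subset M$ be open neighborhoods of $\pi c(a)$ and $\pi c(b)$. Suppose that a distribution $f$ vanishes on $V_-\cup V_+$, and that $If=0$ on the geodesic arcs from $V_-$ to $V_+$ whose Hamiltonian trajectories lie in $\U$. Then $f=0$ in a neighborhood of $\pi c([a,b])$.
\end{theorem}

Shrinking $\U$ confines the geodesics to a thin tube and forces their momenta, at unit speed, to be large. Nothing is assumed about $f$ along the sides of the tube. Thus Theorem \ref{thmTube} is a uniqueness theorem for an interior problem, in contrast with the non-uniqueness for the interior Radon problem in the plane \cite[Ch.~VI]{natterer}. It also yields uniqueness from data gathered in an arbitrarily small set.

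\begin{corollary}\label{corOpen}
Let $M$ be a closed analytic contact metric manifold whose Reeb flow is topologically transitive, for instance Anosov on a connected $M$. Let $B\subset M$ be open and nonempty. A continuous function on $M$ is determined by its integrals over the geodesic arcs with both endpoints in $B$.
\end{corollary}

Finally we consider metrics which are only smooth. Call a compact set $N$ \emph{non-trapping for the drift} if each of its points lies on a drift curve with both endpoints outside $N$.

\begin{theorem}\label{thmGeneric}
Let $\D$ be an analytic distribution of rank two on $M$ and let $N\subset M$ be compact. The smooth metrics on $\D$ for which $N$ is non-trapping for the drift form an open set $\mathcal M_N$ in the $C^\infty$ topology. For every $g$ in a dense $G_\delta$ subset of $\mathcal M_N$ which contains all its analytic members, the X-ray transform over arcs with endpoints outside $N$ is injective on distributions supported in $N$.
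\end{theorem}

We do not prove injectivity for every smooth metric, nor any stability estimate. Contact metrics in dimension at least five for which $J_p$ has several distinct frequencies are also not covered.

\section{Preliminaries}
\subsection{Geodesics and the X-ray transform}\label{xray}
Let $n=\dim M$. We use the symplectic form $\Omega=dx\wedge dp$ and define Hamiltonian fields by $\Omega(\vec F,\cdot)=dF$. Let $\Phi_s$ be the flow of $\vec H$. For $\xi\in T^*_xM$, write $\xi^v$ for the corresponding vertical tangent vector to $T^*M$, so that
\begin{align}
\Omega(W,\xi^v)=\xi(\pi_*W).\label{vertical}
\end{align}
We write $\langle\nu,\xi\rangle_H$ for the inner product of the restrictions of two covectors to $\D$.

Let $\mathcal G$ be the open set of pairs $(p,\ell)$ such that $H(p)>0$, $\ell>0$ and $\Phi_sp$ is defined for $0\leq s\leq\ell$. The X-ray transform is
\begin{align*}
If(p,\ell):=\sqrt{2H(p)}\int_0^\ell f(\pi\Phi_sp)\,ds.
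\end{align*}
Since $\Phi_s$ preserves Liouville measure, for $\phi\in C_c^\infty(\mathcal G)$ we have $\langle If,\phi\rangle=\langle f,I^*\phi\rangle$, where $I^*\phi$ is the push-forward under $\pi$ of Liouville measure multiplied by
\begin{align}
\sqrt{2H(p)}\int_0^\infty\!\!\int_0^\ell\phi(\Phi_{-s}p,\ell)\,ds\,d\ell.\label{adjoint}
\end{align}
Here the integrand is zero where $\Phi_{-s}p$ is undefined. The density $I^*\phi$ is smooth and compactly supported, so this defines $If$ for every distribution $f$. All our sets of data are open subsets of $\mathcal G$, and $If=0$ is meant in the sense of distributions.

\begin{remark}\label{boundary}
Let $N$ be a domain with smooth boundary and extend $f\in L^1(N)$ by zero. By Fubini's theorem, almost every arc spends zero time in $\partial N$. If such an arc has its endpoints outside $N$, then $If$ is a sum of integrals over geodesics of $N$ joining boundary points.
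\end{remark}

For $p,\xi\in T^*_xM$ we define the Jacobi field
\begin{align*}
\J_{p,\xi}(s):=\frac{d}{dr}\Big|_{r=0}\pi\Phi_s(p+r\xi)=\pi_*d\Phi_s\,\xi^v.
\end{align*}
The Liouville form $\vartheta=p\,dx$ satisfies $\Phi_s^*\vartheta=\vartheta+s\,dH$, because $H$ is quadratic on fibers. Evaluating on $\xi^v$ gives the Gauss lemma:
\begin{align}
(\Phi_sp)\big(\J_{p,\xi}(s)\big)=0\quad\text{if }\langle p,\xi\rangle_H=0.\label{gauss}
\end{align}

\subsection{The drift flow}
Let $X_1,\dots,X_k$ be a local orthonormal frame of $\D$, and put $h_i(p)=p(X_i)$ and $h_{ij}(p)=p([X_i,X_j])$. Then $H=\frac12\sum h_i^2$ and $\D^\perp=\{h_1=\dots=h_k=0\}$. The matrix of Poisson brackets of the $h_i$ is $\pm(h_{ij})$, which is invertible on $\Sigma$. So $\Sigma$ is symplectic, $k=2m$ is even if $\Sigma\neq\emptyset$, and the symplectic normal space of $\Sigma$ is spanned by the $\vec h_i$.

The function $\omega$ is the restriction to $\Sigma$ of $\tilde\omega=(k^{-1}\sum h_{ij}^2)^{1/2}$. Hence $Z$ differs from the Hamiltonian field of $\tilde\omega$ by a combination of the $\vec h_i$. By this and Euler's identity,
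\begin{align}
\pi_*Z(p)\in\mathrm{Span}\{X_i,[X_i,X_j]\},\qquad p\big(\pi_*Z(p)\big)=\omega(p)>0.\label{driftspan}
\end{align}
In particular, drift curves are immersed.

On a contact metric manifold, $\omega(p)=p(T)$ on the positive multiples of $\alpha$. The Hamiltonian field of $p\mapsto p(T)$ is tangent to $\Sigma$, because the Reeb flow preserves $\D$. So it equals $Z$ there, and $\pi_*Z=T$.

\subsection{Analytic wave front sets}
We will use three known results on the analytic wave front set $\WF_a$.

\medskip\noindent\textbf{(A)} \cite[Thms.~8.5.1 and 8.5.4]{hormander}. Let $F(q,s)$ be an analytic submersion from a neighborhood of $\Gamma\times[s_1,s_2]$ to $M$, where $\Gamma$ is an analytic manifold. Suppose $f$ vanishes near $F(\Gamma\times\{s_1,s_2\})$, and let $R_{[s_1,s_2]}f(q)=\int_{s_1}^{s_2}f(F(q,s))\,ds$. If $(q,\zeta)\in\WF_a(R_{[s_1,s_2]}f)$, then there are $s\in[s_1,s_2]$ and $\xi'$ with
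\begin{align*}
(F(q,s),\xi')\in\WF_a(f),\qquad \xi'(\partial_sF)=0,\qquad \zeta=\xi'\circ\partial_qF.
\end{align*}

\noindent\textbf{(B)} \cite[Thm.~1.2]{MST}. Let $\Gamma$ and $X$ be oriented analytic manifolds. Let $\mathcal Z\subset\Gamma\times X$ be an oriented embedded analytic submanifold whose two projections are submersions, with $\dim\Gamma+\dim X>\dim\mathcal Z>\dim\Gamma\geq\dim X$. Let $Rf(q)$ be the integral of $f$ over the fiber of $\mathcal Z$ above $q$, against a nonvanishing analytic density. Let $C=(N^*\mathcal Z\setminus0)'$ and let $\pi_L:C\to T^*\Gamma$ be the projection. Suppose that $\pi_L^{-1}(q,\zeta)$ is a single point $(q,\zeta,x,\xi)$, and that $d\pi_L$ is injective there. Then, for compactly supported distributions $f$ on $X$, $(q,\zeta)\notin\WF_a(Rf)$ implies $(x,\xi)\notin\WF_a(f)$.

\medskip\noindent\textbf{(C)} \cite[Thm.~8.5.6$'$]{hormander}. If the restriction of a smooth real function $\varphi$ to $\supp f$ has a local maximum at $x$, and $d\varphi(x)\neq0$, then $(x,d\varphi(x))\in\WF_a(f)$.

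\section{Proof of Theorems \ref{thmContact} and \ref{thmTube}}
Analyticity is not used in the first two subsections.

\subsection{Normal form along a drift trajectory}
We need a Birkhoff normal form of finite order. For contact 3-manifolds much more is known \cite{melrose,CHT}. We include the standard proof in the generality needed here. Give $\C^m$ the constant symplectic form for which $|z|^2/2$ generates the flow $z\mapsto e^{is}z$.

\begin{lemma}\label{normal}
Let $c([a,b])\subset\Sigma$ be an embedded arc. There are a neighborhood $\Sigma_1\subset\Sigma$ of the arc, and a symplectic diffeomorphism $\chi$ from a neighborhood of $\Sigma_1\times\{0\}$ in $\Sigma_1\times\C^m$ onto an open subset of $T^*M$, such that $\chi(y,0)=y$ and
\begin{align}
H\circ\chi(y,z)=\tfrac12\omega(y)|z|^2+G(y,z)+O(|z|^8).\label{nf}
\end{align}
Here $G$ is a polynomial in $(z,\bar z)$ with terms of degrees $4$ and $6$ only, it is smooth in $y$, and $G(y,e^{i\theta}z)=G(y,z)$.
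\end{lemma}
\begin{proof}
At $y\in\Sigma$ the linearization of $\vec H$ is $L=\sum dh_i\otimes\vec h_i$. In the basis $\vec h_i$ of the symplectic normal space $N_y$, the matrix of $L$ is $\pm(h_{ij})$. So $L/\omega$ is a complex structure on $N_y$. The symmetric form $\Omega(L\,\cdot,\cdot)$ is the Hessian of $H$, which is positive definite on $N_y$. Thus the normal bundle is Hermitian, with real inner product $\Omega(L\,\cdot,\cdot)/\omega$.

Choose a unitary frame over a contractible $\Sigma_1$. The symplectic neighborhood theorem \cite{weinstein} gives a map $\chi$ whose differential in $z$ along $\Sigma_1\times\{0\}$ is this frame. Then $H\circ\chi=\frac12\omega|z|^2+O(|z|^3)$.

Now proceed by induction on $d=3,\dots,7$. Let $H_d$ be the term of degree $d$ in $z$, and let $\bar H_d$ be its average under $z\mapsto e^{i\theta}z$. Since $\omega>0$, there is a polynomial $F_d$ of degree $d$ in $z$, smooth in $y$, with $\omega\{\frac12|z|^2,F_d\}=\bar H_d-H_d$. Compose $\chi$ with the time-one flow of $\vec F_d$. This fixes $\Sigma_1\times\{0\}$, leaves lower degrees unchanged and replaces $H_d$ by $\bar H_d$. Indeed, the bracket in the $y$ variables and all remaining terms have degree greater than $d$. Finally, $\bar H_d=0$ for odd $d$.
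\end{proof}

\subsection{A Jacobi field without zeros}
\begin{proposition}\label{twist}
Let $c:[a,b]\to\Sigma$ be a drift trajectory with $a<0<b$, and let $\U$ and $V_\pm$ be as in Theorem \ref{thmTube}. Put $p_0=c(0)$ and $x=\pi p_0$. Let $\xi\in T^*_xM$ satisfy
\begin{align*}
\xi_{|\D}\neq0,\qquad \tau:=\xi(\pi_*Z(p_0))\neq0.
\end{align*}
Then there are $p\in T^*_xM$ with $H(p)>0$, and times $s_-<0<s_+$, such that
\begin{enumerate}
\item[(i)] $\Phi_sp\in\U$ for $s\in[s_-,s_+]$, and $\pi\Phi_{s_\pm}p\in V_\pm$;
\item[(ii)] $\langle p,\xi\rangle_H=0$;
\item[(iii)] $\J_{p,\xi}(s)\neq0$ for all $s\in[s_-,s_+]\setminus\{0\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
The arc $\pi c$ is immersed. After pulling the structure back to an immersed tubular neighborhood, we may assume that $M$ is a box in $\R^n$ and that $\pi c$ is embedded. Then $\D^\perp$ is a trivial bundle, and we may regard $\Sigma$ as an open subset of a Euclidean space. Take $\chi$ from Lemma \ref{normal}, and put $\Pi=\pi\circ\chi$ and $\omega_0=\omega(p_0)$. The map $\partial_z\chi(y,0)$ has the symplectic normal space as its image, and $\pi_*\vec h_i=X_i$. So $P_y:=\partial_z\Pi(y,0)$ is a real-linear isomorphism $\C^m\to\D_{\pi y}$. Write $P=P_{p_0}$.

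\medskip\noindent\textit{Step 1. Initial data.}
For $\nu\in T_x^*M$ write $d\chi^{-1}\nu^v=(\nu^\Sigma,\nu^N)\in T_{p_0}\Sigma\times\C^m$. Since $\pi_*\nu^v=0$, and by computing the Hessian of $H$ at $p_0$ in two ways,
\begin{align}
\pi_*\nu^\Sigma=-P\nu^N,\qquad \langle\nu,\xi\rangle_H=\omega_0\,\mathrm{Re}\langle\nu^N,\xi^N\rangle.\label{split}
\end{align}
In particular $\nu\mapsto\nu^N$ has kernel $\D_x^\perp$ and is onto $\C^m$. Rescale $\xi$ so that $|\xi^N|=1$, and choose $\nu$ with $\nu^N=i\xi^N$. Since $Z$ is tangent to $\Sigma$, equation \eqref{vertical} gives
\begin{align}
d\omega(\xi^\Sigma)=\Omega(Z,\xi^\Sigma)=\Omega(Z,\xi^v)=\tau.\label{domega}
\end{align}
We consider the initial covectors
\begin{align*}
p_{\eps,r}=p_0+\eps(\nu+r\xi),
\end{align*}
and will take $p=p_{\eps,0}$ for a suitable small $\eps>0$. Then $H(p)>0$, and (ii) holds by \eqref{split}. We have $\chi^{-1}(p_{\eps,r})=(y^0,\eps w^0)$, where $y^0$ and $w^0$ are smooth in $(\eps,r)$ up to $\eps=0$, and
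\begin{align*}
y^0=p_0+\eps(\nu^\Sigma+r\xi^\Sigma)+O(\eps^2),\qquad w^0=(i+r)\xi^N+O(\eps).
\end{align*}

\noindent\textit{Step 2. The slow system.}
Put $z=\eps w$. By \eqref{nf}, Hamilton's equations are
\begin{align*}
\dot y=\tfrac12\eps^2|w|^2Z(y)+\eps^4A(y,w,\eps)+O(\eps^8),\qquad \dot w=i\omega(y)w+\eps^2B(y,w,\eps)+O(\eps^6).
\end{align*}
The terms $A$ and $B$ come from $G$ and are smooth up to $\eps=0$. Under $w\mapsto e^{i\theta}w$ the term $A$ is invariant and $B$ is equivariant. Also $\mathrm{Re}\langle B,w\rangle=0$, because $G$ Poisson commutes with $|z|^2$. Introduce
\begin{align*}
\sigma=\int_0^s\omega(y)\,ds',\qquad t=\eps^2\sigma,\qquad u=e^{-i\sigma}w,\qquad S=\eps^2s.
\end{align*}
With $t$ as the independent variable, the equations become
\begin{align}
\frac{dy}{dt}=\frac{\frac12|u|^2Z(y)+\eps^2A(y,u,\eps)}{\omega(y)}+O(\eps^4),\qquad
\frac{du}{dt}=\frac{B(y,u,\eps)}{\omega(y)}+O(\eps^4),\qquad \frac{dS}{dt}=\frac1{\omega(y)}.\label{slow}
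\end{align}
The remainders oscillate in $t$, but they and their first derivatives in $(y,u)$ are uniformly $O(\eps^4)$.

Let $(\bar y,\bar u,\bar S)(t,\eps,r)$ solve \eqref{slow} without the remainders, with initial data $(y^0,w^0,0)$. It is smooth in all three variables, and $|\bar u|$ is constant in $t$. At $\eps=0$ we have $|\bar u|^2=1+r^2$ and
\begin{align}
\bar y(t,0,r)=c\Big(\frac{(1+r^2)t}{2\omega_0}\Big),\qquad \bar S(t,0,r)=\frac t{\omega_0}.\label{limit}
\end{align}
So for small $(\eps,r)$ the solution exists on $[t_-,t_+]:=[2\omega_0a,2\omega_0b]$. By Gronwall's inequality the true solution exists there too, and
\begin{align}
|(y,u,S)-(\bar y,\bar u,\bar S)|+|\partial_r(y,u,S)-\partial_r(\bar y,\bar u,\bar S)|\leq C\eps^4|t|.\label{gronwall}
\end{align}
Let $s_\pm=\eps^{-2}S(t_\pm)$ at $r=0$. Then (i) holds for small $\eps$, by \eqref{limit} and \eqref{gronwall}.

\medskip\noindent\textit{Step 3. A formula for the Jacobi field.}
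Write $\delta=\partial_r|_{r=0}$, taken at fixed $t$. By \eqref{limit}, $\delta\bar y$ and $\delta\bar S$ vanish at $\eps=0$. Hence, treating $\sigma$, $t$ and $\eps$ as independent variables,
\begin{align*}
U(\sigma,t,\eps):=\eps^{-1}\delta\big[\Pi(\bar y,\eps e^{i\sigma}\bar u)\big]
\end{align*}
is smooth up to $\eps=0$ and $2\pi$-periodic in $\sigma$. All the $p_{\eps,r}$ lie over $x$. By this and \eqref{split},
\begin{align}
U(0,0,\eps)=0,\qquad U(\sigma,0,0)=P\big((e^{i\sigma}-1)\xi^N\big).\label{U}
\end{align}

Since $\delta\bar S$ also vanishes at $t=0$, we can write $\delta\bar S=\eps tS_1(t,\eps)$ with $S_1$ smooth. As $d\omega(Z)=0$, the $t$-derivative of $\omega(\bar y)$ is $\eps^2$ times a smooth function. So $\delta[\omega(\bar y)]=\eps\tau+O(\eps^2)$ by \eqref{domega}, and the last equation of \eqref{slow} gives
\begin{align*}
S_1(t,0)=-\tau/\omega_0^2.
\end{align*}
The velocity $\pi_*\vec H$ at $\chi(y,z)$ is $P_y(i\omega(y)z)+O(|z|^2)$. At $(\bar y,\eps e^{i\sigma}\bar u)$, with $r=0$, it therefore equals $\eps\Theta(\sigma,t,\eps)$, where $\Theta$ is smooth, periodic in $\sigma$, and nowhere zero at $\eps=0$. Put $W=-S_1\Theta$ and $\kappa=\tau/\omega_0\neq0$. For small $\eps$, $|W|$ is bounded below by a positive constant, and
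\begin{align}
W(\sigma,0,0)=-\kappa P\big(e^{i\sigma}\xi^N\big).\label{W}
\end{align}

The variation of the position at fixed $s$ is its variation at fixed $t$, minus the velocity times $\delta s$. Since $\delta p_{\eps,r}=\eps\xi$, the variation at fixed $s$ is $\eps\J_{p,\xi}$. Put $\rho=\eps\sigma=t/\eps$. By \eqref{gronwall} we have $\delta s=\eps^{-2}\delta S=\rho S_1+O(\eps^3|\rho|)$, and we obtain
\begin{align}
\J_{p,\xi}(s)=U(\sigma,t,\eps)+\rho\,W(\sigma,t,\eps)+O(\eps^3|\rho|),\qquad t\in[t_-,t_+].\label{jacobi}
\end{align}

\noindent\textit{Step 4. Choice of $\eps$.}
Suppose that $\J_{p,\xi}(s)=0$ for some $s\in[s_-,s_+]$. Since $U$ is bounded and $|W|$ is bounded below, $\rho$ is bounded independently of $\eps$. In particular $t=\eps\rho=O(\eps)$. Let $P^{-1}:\R^n\to\C^m$ be a left inverse of $P$. Apply the real-linear map $e^{-i\sigma}\langle P^{-1}\,\cdot\,,\xi^N\rangle$ to \eqref{jacobi}, substitute $t=\eps\rho$ and expand in $\eps$. By \eqref{U} and \eqref{W},
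\begin{align}
0=1-e^{-i\sigma}-\kappa\rho+\eps E(\sigma,\rho)+O(\eps^2),\label{zero}
\end{align}
where $E$ is smooth, $2\pi$-periodic in $\sigma$ and independent of $\eps$. The imaginary part of \eqref{zero} gives $\sin\sigma=O(\eps)$. So $\sigma=j\pi+\theta$ with $j\in\Z$ and $\theta=O(\eps)$.

Suppose that $j$ is even. By periodicity and \eqref{U}, $U(j\pi,0,\eps)$ is exactly zero. Thus $U(\sigma,t,\eps)=\theta P(i\xi^N)+O(\eps|\theta|+|t|)$, and \eqref{jacobi} becomes
\begin{align*}
0=P\big((i\theta-\kappa\rho)\xi^N\big)+O\big(\eps(|\theta|+|\rho|)\big).
\end{align*}
For small $\eps$ this forces $\theta=\rho=0$, that is, $s=0$.

Suppose that $j$ is odd. The real part of \eqref{zero} first gives $\kappa\rho=2+O(\eps)$. It then gives $\kappa\rho=2+\eps e_0+O(\eps^2)$, where $e_0=\mathrm{Re}\,E(\pi,2/\kappa)$ is a constant. Dividing by $\kappa\eps$,
\begin{align*}
\frac2{\kappa\eps}+\frac{e_0}\kappa=\sigma+O(\eps)=j\pi+O(\eps).
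\end{align*}
There are arbitrarily small $\eps>0$ for which the left side belongs to $2\pi\Z$. For such $\eps$, if small enough, this case cannot occur. This proves (iii).
\end{proof}

\subsection{Recovery of analytic singularities}
The next lemma shows that only one Jacobi field matters. The geodesic may have other conjugate points and may intersect itself.

\begin{lemma}\label{recover}
Let $(M,\D,g)$ be analytic. Let $p,\xi\in T^*_xM$ with $H(p)>0$ and $\xi_{|\D}\neq0$, and suppose that (ii) and (iii) of Proposition \ref{twist} hold. Put $\gamma(s)=\pi\Phi_sp$. If $f$ vanishes near $\gamma(s_\pm)$, and $If=0$ near the arc $(\Phi_{s_-}p,\,s_+-s_-)\in\mathcal G$, then $(x,\xi)\notin\WF_a(f)$.
\end{lemma}
\begin{proof}
We may assume $x\neq\gamma(s_\pm)$. Let $\mathcal E=\{H=H(p)\}$. Let $\Gamma\subset\mathcal E$ be a small analytic hypersurface through $p$, transverse to $\vec H$, and put $F(q,s)=\pi\Phi_sq$ for $q\in\Gamma$. The map $(q,s)\mapsto\Phi_sq$ is a local diffeomorphism into $\mathcal E$, and $\pi:\mathcal E\to M$ is a submersion. So $F$ is a submersion.

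Since $f$ vanishes near the endpoints, $If$ is unchanged by small shifts of the endpoints along the geodesic. It is also unchanged by a change of speed. Near the given arc it is therefore a constant multiple of the pullback of $R_{[s_-,s_+]}f$ under a submersion onto $\Gamma$. Hence $R_{[s_-,s_+]}f=0$, after shrinking $\Gamma$. By (ii) we have $\xi(\dot\gamma(0))=0$, so $\zeta:=\xi\circ\partial_qF(p,0)$ is nonzero.

\medskip\noindent\textit{Claim. If $s\in[s_-,s_+]$, $\xi'(\dot\gamma(s))=0$ and $\xi'\circ\partial_qF(p,s)=\zeta$, then $s=0$ and $\xi'=\xi$.}

\medskip
By \eqref{vertical}, the hypotheses say that $\Omega(d\Phi_s\,\cdot\,,\xi'^v)$ and $\Omega(\,\cdot\,,\xi^v)$ agree on $T_p\Gamma$ and both vanish on $\vec H$. So they agree on $T_p\mathcal E$. As $\Phi_s$ is symplectic,
\begin{align*}
d\Phi_s\,\xi^v-\xi'^v=\mu\vec H\quad\text{for some }\mu\in\R.
\end{align*}
Projecting gives $\J_{p,\xi}(s)=\mu\dot\gamma(s)$. Pair this with $\Phi_sp$. By \eqref{gauss} we get $2\mu H(p)=0$, so $\mu=0$ and $\J_{p,\xi}(s)=0$. By (iii), $s=0$, and then $\xi'=\xi$. This proves the Claim.

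Take $s_0>0$ and $\Gamma$ so small that $\mathcal Z=\{(q,F(q,s)):q\in\Gamma,\ |s|<s_0\}$ is embedded, the open set $X=F(\Gamma\times(-s_0,s_0))$ lies in a chart, and $F(\Gamma\times\{\pm s_0,s_\pm\})$ stays away from $x$. Choose $\beta\in C_c^\infty(X)$, equal to $1$ near $x$ and vanishing near this last set. Then
\begin{align*}
-R_{[-s_0,s_0]}(\beta f)=R_{[s_-,-s_0]}(\beta f)+R_{[s_0,s_+]}(\beta f)+R_{[s_-,s_+]}\big((1-\beta)f\big).
\end{align*}
By (A) and the Claim, $(p,\zeta)$ is not in the analytic wave front set of any term on the right. So $(p,\zeta)\notin\WF_a(R_{[-s_0,s_0]}(\beta f))$.

It remains to check the hypotheses of (B) for $\mathcal Z$. We have $\dim\Gamma=2n-2$ and $\dim\mathcal Z=2n-1$. The relation $C$ is parameterized by the triples $(q,s,\xi')$ with $\xi'\neq0$ and $\xi'(\partial_sF)=0$, and $\pi_L(q,s,\xi')=(q,\xi'\circ\partial_qF)$. The Claim says that $\pi_L^{-1}(p,\zeta)$ is a single point.

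A vector in the kernel of $d\pi_L$ at that point is tangent to a curve $(p,s(r),\xi(r))$ through $(p,0,\xi)$. As in the Claim, it satisfies
\begin{align}
\frac d{dr}\Big|_{r=0}d\Phi_{-s(r)}\,\xi(r)^v\in\R\vec H(p).\label{kernel}
\end{align}
Let $\xi^\sharp\in\D_x$ be the vector dual to $\xi_{|\D}$. By Hamilton's equations, the left side of \eqref{kernel} projects to $-\dot s(0)\,\xi^\sharp$, and the right side projects to $\R\dot\gamma(0)$. Applying $\xi$ gives $\dot s(0)\langle\xi,\xi\rangle_H=0$, so $\dot s(0)=0$. The left side is then the vertical vector $\dot\xi(0)^v$, which must vanish because $\vec H(p)$ is not vertical. Thus $d\pi_L$ is injective. By (B), $(x,\xi)\notin\WF_a(\beta f)$, and $\beta f=f$ near $x$.
\end{proof}

\subsection{Proof of Theorem \ref{thmTube}}
Proposition \ref{twist} says nothing about covectors annihilating $\D$. We dispose of them by a direct form of Bony's argument \cite{bony}; see also \cite[Sec.~8.5]{hormander}.

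\begin{proof}[Proof of Theorem \ref{thmTube}]
Suppose that $K=\supp f$ meets the drift curve. Shift the parameter so that the first meeting occurs at $x_0=\pi c(0)$. Then $a<0<b$. Since $\pi c$ is immersed and $\Sigma$ is open in the bundle $\D^\perp$, there is a smooth section $\varpi$ of $\Sigma$ near $x_0$ with $\varpi(\pi c(t))=c(t)$ for small $|t|$. Put $Y(x)=\pi_*Z(\varpi(x))$. This vector field does not vanish, and near $x_0$ it has $\pi c$ as an integral curve.

For $x$ in a small neighborhood $O$ of $x_0$, the drift trajectory through $\varpi(x)$ is defined on $[a,b]$, lies in $\U$, and has its endpoints over $V_\pm$. Proposition \ref{twist} and Lemma \ref{recover} therefore show that
\begin{align}
x\in O,\quad (x,\xi)\in\WF_a(f),\quad \xi(Y)\neq0\quad\Longrightarrow\quad\xi_{|\D}=0.\label{implication}
\end{align}

Choose smooth coordinates $(x_1,x')$ centered at $x_0$ in which $Y=\partial_1$, and a closed cylinder $Q=\{|x_1|\leq r_1,\ |x'|\leq r_2\}\subset O$. The point $(-r_1,0)=\pi c(-r_1)$ is not in $K$. So we may take $r_2$ so small that the face $x_1=-r_1$ misses $K$. Let
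\begin{align*}
\varphi=-x_1-2r_1r_2^{-2}|x'|^2.
\end{align*}
Then $\varphi(x_0)=0$, $\varphi\leq-r_1$ on $K\cap\partial Q$, and $Y\varphi=-1$.

For smooth maps $\psi$ defined near $Q$ and $C^1$-close to the identity, put
\begin{align*}
\mu(\psi)=\max_{K\cap Q}\varphi\circ\psi.
\end{align*}
Every maximum point $y$ is interior to $Q$, and $Y(\varphi\circ\psi)(y)\neq0$. By (C) and \eqref{implication},
\begin{align}
d(\varphi\circ\psi)(y)\ \text{annihilates }\D_y.\label{char}
\end{align}

Let $X_i$ be a frame field of $\D$. The function $r\mapsto\mu(\psi\circ e^{rX_i})$ is Lipschitz. Suppose it is differentiable at $r_0$, and let $y$ be a maximum point for $r_0$. The function $r\mapsto\varphi(\psi(e^{rX_i}y))$ touches it from below at $r_0$, so their derivatives agree there. This derivative is $X_i(\varphi\circ\psi\circ e^{r_0X_i})(y)$, which is zero by \eqref{char}. Hence $\mu(\psi\circ e^{rX_i})=\mu(\psi)$ for small $r$. Applying this four times gives $\mu(\psi_r)=\mu(\mathrm{id})$ for the commutator
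\begin{align*}
\psi_r=e^{-rX_j}\circ e^{-rX_i}\circ e^{rX_j}\circ e^{rX_i}.
\end{align*}
If $y$ is a maximum point of $\varphi$ on $K\cap Q$, then
\begin{align*}
\varphi(y)=\mu(\psi_r)\geq\varphi(\psi_r(y))=\varphi(y)+r^2[X_i,X_j]\varphi(y)+O(r^3).
\end{align*}
Exchanging $i$ and $j$, we conclude that $[X_i,X_j]\varphi(y)=0$. Also $X_i\varphi(y)=0$ by \eqref{char}. By \eqref{driftspan}, it follows that $Y\varphi(y)=0$. This contradicts $Y\varphi=-1$.
\end{proof}

\subsection{Proof of Theorem \ref{thmContact}}
\begin{proof}[Proof of Theorem \ref{thmContact}]
Let $x\in N$ lie on a Reeb arc with both endpoints outside $N$. The restriction of $\alpha$ to this arc is a drift trajectory. It is contained in the open set
\begin{align*}
\U=\big\{p:\ p(T)>\Lambda\sqrt{2H(p)}\big\},
\end{align*}
and geodesics whose trajectories lie in $\U$ have charge greater than $\Lambda$. Theorem \ref{thmTube}, with $V_\pm=M\setminus N$, shows that $x\notin\supp f$. If every $x\in N$ has this property, then $f=0$. If almost every $x$ has it, then $\supp f$ has measure zero, which forces $f=0$ when $f\in L^1$.
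\end{proof}

\begin{proof}[Proof of Corollary \ref{corOpen}]
Suppose the integrals of $f$ vanish. Arbitrarily short arcs in $B$ show that $f=0$ on $B$. The Reeb flow preserves the finite volume $\alpha\wedge(d\alpha)^m$. By Poincar\'e recurrence, the orbit of almost every point of $B$ returns to $B$ at arbitrarily large positive and negative times. By Theorem \ref{thmTube}, $f$ vanishes on all such orbits. Their union is dense in the union of the orbits meeting $B$, and the latter is dense in $M$ by transitivity.
\end{proof}

\section{X-ray transform for smooth metrics}
Since we have no stability estimate, we use a category argument in place of the usual perturbation argument.

\begin{proof}[Proof of Theorem \ref{thmGeneric}]
Give the smooth metrics on $\D$ the topology of $C^\infty$ convergence on compact sets. They form a $G_\delta$ subset of a Fr\'echet space, and hence a completely metrizable space. The analytic metrics are dense, by the Whitney--Grauert approximation theorem \cite{grauert}.

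In rank two, $\Sigma$ does not depend on $g$, and $Z$ depends continuously on $g$. Suppose $x\in N$ lies on a drift curve of $g$ with endpoints outside $N$. Then the same holds for all nearby points and all nearby metrics. As $N$ is compact, $\mathcal M_N$ is open, and it is therefore a Baire space.

For $g\in\mathcal M_N$, let $\mathcal G_g(N)$ be the open set of arcs with endpoints outside $N$. Let $\ker I_g$ be the space of distributions $f$ supported in $N$ with $I_gf=0$ on $\mathcal G_g(N)$. By Theorem \ref{thmTube}, $\ker I_g=0$ whenever $g\in\mathcal M_N$ is analytic.

Fix Sobolev norms on a neighborhood of $N$ and a dense sequence $(\psi_j)$ of test densities. For $j,l\geq1$ put
\begin{align*}
C_{j,l}=\big\{f:\ \supp f\subset N,\ \|f\|_{H^{-l}}\leq l,\ |\langle f,\psi_j\rangle|\geq1/l\big\},\qquad
\mathcal B_{j,l}=\{g\in\mathcal M_N:\ \ker I_g\cap C_{j,l}\neq\emptyset\}.
\end{align*}
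Each $C_{j,l}$ is compact in $H^{-l-1}$. Their union is the set of nonzero distributions supported in $N$.

We claim that $\mathcal B_{j,l}$ is closed in $\mathcal M_N$. Let $g_i\to g$ and $f_i\in\ker I_{g_i}\cap C_{j,l}$. After passing to a subsequence, $f_i\to f\in C_{j,l}$ in $H^{-l-1}$. Let $\phi\in C_c^\infty(\mathcal G_g(N))$. By smooth dependence of flows on their vector fields, $\supp\phi\subset\mathcal G_{g_i}(N)$ for large $i$, and \eqref{adjoint} shows that $I^*_{g_i}\phi\to I^*_g\phi$ in $C_c^\infty$. Hence
\begin{align*}
\langle f,I_g^*\phi\rangle=\lim_{i\to\infty}\langle f_i,I_{g_i}^*\phi\rangle=0.
\end{align*}
So $f\in\ker I_g$, which proves the claim.

The closed set $\mathcal B_{j,l}$ contains no analytic metric, so it is nowhere dense. The complement of $\bigcup_{j,l}\mathcal B_{j,l}$ is the required dense $G_\delta$ set.
\end{proof}

\section{Appendix}
We illustrate two of our hypotheses on the Heisenberg group $\heis=\C\times\R$, with the conventions of \cite{flynn}.

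\subsection{The Jacobi field in the Heisenberg group}
The geodesic from the origin with initial velocity $v\in\C$ and charge $\lambda\neq0$ projects to the circle $z(s)=v(e^{i\lambda s}-1)/(i\lambda)$. Take $v=1$, and let $\xi$ correspond to the variation $\delta v=i\eta$, $\delta\lambda=\tau$, with $\eta\neq0$ real. With $\sigma=\lambda s$,
\begin{align*}
\lambda^2e^{-i\sigma/2}\,\delta z=\tau\Big(\sigma\cos\frac\sigma2-2\sin\frac\sigma2\Big)+i\,(2\eta\lambda+\tau\sigma)\sin\frac\sigma2.
\end{align*}
By \eqref{gauss}, the Jacobi field vanishes exactly when $\delta z$ does. If $\tau=0$, it vanishes after every full turn, for every charge. So the condition $\tau\neq0$ in Proposition \ref{twist} is necessary. If $\tau\neq0$, it vanishes at $\sigma\neq0$ only when $\tan(\sigma/2)=\sigma/2$ and $\sigma=-2\eta\lambda/\tau$. This happens for a discrete, unbounded set of charges, which corresponds to the case of odd $j$ in Step 4.

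\subsection{The vanishing condition at the ends}
Let $f(z,t)=f_1(z)f_2(t)$ be a nonzero Schwartz function with $\hat f_2$ supported in $(0,2\Lambda^2)$. A geodesic of charge $\lambda$ is invariant under translation by $\pi/\lambda^2$ in $t$. For $\lambda>\Lambda$, the Poisson summation formula gives $\sum_{j\in\Z}f_2(t+j\pi/\lambda^2)=0$. So $f$ integrates to zero over every complete geodesic of charge greater than $\Lambda$, in agreement with the Fourier Slice Theorem of \cite{flynn}. Thus, when only large charges are used, the vanishing of $f$ at the ends of the Reeb orbit cannot be replaced by rapid decay.

\end{document}
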